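\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ax}{\mathfrak{a}}
\newcommand{\gx}{\mathfrak{g}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\bv}{\textnormal{BV}_\infty^{\Box}}
\newcommand{\cinf}{\textnormal{C}_\infty}
\newcommand{\step}{\vskip 3mm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf The homotopy BV algebra for Yang-Mills\\ from a Birkhoff factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reiterer showed that the kinematic algebra of Yang-Mills theory on Minkowski
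space extends to a $\bv$-algebra with local operations. We give a short
proof that uses no obstruction theory. The symbols of the differential and
of the propagator numerator generate a Clifford algebra. Exponentiating its
self-dual part gives a $16\times16$ matrix, whose Birkhoff factorization
produces all operations at once. The axioms reduce to the fact that a
conjugate of a derivation is a derivation of the conjugated product.
\end{abstract}

\section{Introduction}\label{sec:intro}

We give a short proof of Reiterer's theorem \cite{r} that the kinematic
algebra of four-dimensional Yang-Mills theory extends to a homotopy
Batalin-Vilkovisky algebra with local operations. This is the structure from
which color-kinematics duality \cite{bcj} is derived in \cite{r}.
An operadic framework for such algebras has since been developed \cite{mv},
and Bonezzi, Chiaffrino, Hohm and Kallimani \cite{bchk} have constructed one
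for self-dual Yang-Mills on curved 4-manifolds, by a recursion that turns a
subspace of the de Rham algebra into an ideal. For the full theory, the proof
in \cite{r} is the only one we know. It solves for the operations one arity
at a time and shows that the obstructions vanish. Here the operations are
read off from the factorization of a single matrix.
\step
We recall the kinematic algebra \cite{costello,r}. Let $\Lambda$ be the
complex exterior algebra on $e^0,\ldots,e^3$. Let $\Lambda^2_\pm$ be spanned
by the $e^0e^j\pm ie^ke^l$, with $jkl$ a cyclic permutation of $123$. Set
\[
E_0=\Lambda/(\Lambda^2_-)\simeq\Lambda^0\oplus\Lambda^1\oplus\Lambda^2_+
\qquad\qquad
E_1=(\Lambda^2_+\oplus\Lambda^3\oplus\Lambda^4)\epsilon
\]
where $\epsilon$ has degree $-1$. Since $\Lambda^2_-\Lambda^2_+=0$, the
algebra $E_0$ acts on $E_1$. With $E_1E_1=0$, the sum $E=E_0\oplus E_1$ is a
graded commutative algebra of dimension $16$. The kinematic algebra is the
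differential graded commutative algebra (dgca)
\[
\ax=C^\infty(\R^4)\otimes E
\qquad\qquad
d=e^\mu\p_\mu+d_\ast
\]
Here $e^\mu$ acts by multiplication, and the derivation $d_\ast$ of $E$ is
the identity $\Lambda^2_+\epsilon\to\Lambda^2_+$ and zero on the other
summands. We identify $E$ with the constants in $\ax$.

Call $E_0$ and $E_1$ the rows. A multilinear map has \emph{row degree} $s$ if
it sends arguments in rows $r_1,\ldots,r_n$ to row $r_1+\ldots+r_n+s$, rows
other than $0$ and $1$ being zero. A map $\ax^{\otimes n}\to\ax$ is
\emph{pointwise} if it is the $C^\infty(\R^4)$-multilinear extension of a map
$E^{\otimes n}\to E$. It is \emph{local} if it is a sum of pointwise maps,
each composed with at most one partial derivative of one argument. Local
maps are translation invariant.
\step
The other input is a propagator numerator. As in \cite{r}, this is any
\[
h=h^\mu\p_\mu+h_\ast
\]
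with $h^\mu,h_\ast\in\End(E)$ of degree $-1$, of row degree $0$ and $-1$
respectively, such that
\begin{equation}\label{eq:h}
h^2=0\qquad\qquad dh+hd=\Box
\end{equation}
where $\Box=\eta^{\mu\nu}\p_\mu\p_\nu$ and $\eta=\mathrm{diag}(-1,1,1,1)$.
We need no formula for $h$.

Signs follow the Koszul rule. We allow coefficients in an auxiliary graded
commutative algebra, so that a multilinear identity need only be written for
even arguments. Brackets of operators are graded commutators. For an odd
operator such as $h$ and an even multilinear map $\theta_n$, we write
$[h,\theta_n]=h\theta_n-\sum_j\theta_n(\ldots,h,\ldots)$, with $h$ in the
$j$-th slot.

\begin{theorem}[Main, {\cite[Theorem 3]{r}}]\label{theorem:main}
Given any such $h$, the space $\ax$ carries a $\bv$-algebra structure whose
operations are local and whose $\cinf$ part is the dgca $\ax$. In the
notation of \cite{gtv}, its only structure maps are
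\begin{equation}\label{eq:maps}
m^1_1=h\qquad m^0_1=d\qquad
m^0_{1,\ldots,1}=-[h,\theta_n]\qquad m^0_{1,\ldots,1,2}=\theta_n
\end{equation}
where the last two have arity $n\geq2$. Each $\theta_n$ is pointwise, graded
symmetric and of degree $4-2n$. The map $\theta_2$ is the product. The map
$\theta_3$ makes $h$ second order up to homotopy:
\begin{equation}\label{eq:homotopy}
\begin{aligned}
[d,\theta_3](x,u,v)&=h(xuv)-h(xu)v-h(xv)u-h(uv)x\\
&\qquad+h(x)uv+h(u)xv+h(v)xu
\end{aligned}
\end{equation}
and it satisfies
\begin{equation}\label{eq:four}
\begin{aligned}
x\theta_3(y,u,v)-y\theta_3(x,u,v)+\theta_3(x,yu,v)-\theta_3(y,xu,v)&=0\\
\theta_3(xy,u,v)-\theta_3(x,yu,v)+\theta_3(x,y,uv)-\theta_3(y,u,vx)&=0
\end{aligned}
\end{equation}
\end{theorem}

To describe the proof, collect the $\theta_n$ in a formal power series in an
even variable $x$,
\begin{equation}\label{eq:theta}
\theta(x)=\textstyle\sum_{n\geq2}\frac1{n!}\theta_n(x,\ldots,x)
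\qquad\qquad
u\circ v=\theta''(x)(u,v)
\end{equation}
Primes denote derivatives in $x$. So $\circ$ is a commutative product that
depends on $x$. We show in Lemma \ref{lemma:reduced} that all $\bv$ axioms
follow from two conditions, needed only for constant $x\in E_0$: that $\circ$
is associative, and that $d+[\theta'(x),h]$ is a derivation of $\circ$.
Both are evident for the series provided by the next theorem.

\begin{theorem}[Conjugation]\label{theorem:conj}
There are pointwise, graded symmetric maps $\theta_n$ of degree $4-2n$ and row
degree $0$, and formal power series in $x\in E_0$, namely an even
$\Phi\in\End(E)$ with $\Phi|_{x=0}=1$ and odd $f^\mu\in E_0$, such that for
$x\in E_0$ and $u,v\in\ax$:
\begin{align}
\label{eq:conj1}
u\circ v&=\Phi\big((\Phi^{-1}u)(\Phi^{-1}v)\big)\\
\label{eq:conj2}
d+[\theta'(x),h]&=\Phi\,(f^\mu\p_\mu+d_\ast)\,\Phi^{-1}
\end{align}
\end{theorem}

The reason behind this theorem is that the symbols of $d+th$ generate a
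Clifford algebra. In it, the scalars, vectors and self-dual bivectors close
under commutators, and at $t=0$ they become the multiplication operators of
$E_0$. We exponentiate and factorize.
\step
From \cite{r} we take the definitions, the row grading, and the ansatz that
builds all operations from one sequence $\theta_n$. We use none of its
lemmas. Its homology vanishing theorem, its auxiliary homotopy $\Gamma$, its
induction over the axioms and its separate argument in arity three all drop
out. The only calculation specific to four dimensions is the commutator of
two self-dual bivectors.

The technique is borrowed from the theory of Frobenius manifolds. Getting
an associative product from a Birkhoff factorization, with flat coordinates
obtained by applying the residue to a distinguished vector, is Barannikov's
construction \cite{bar}; see also the primitive vectors of Losev and Manin
\cite{lm}, and the loop group action in \cite{sz}. Merkulov \cite{merk}
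interpreted homotopy Gerstenhaber algebras as products on the tangent bundle
of a formal manifold. Associativity of \eqref{eq:theta} says that the
$\theta_n$ form a hypercommutative algebra; for the relation between such
algebras and BV algebras see \cite{kms}. What is added here is the Lie
algebra that feeds this technique, and the reduction to constant $x$. No
result from these papers is needed below.

\section{Definition of $\bv$-algebras}\label{sec:def}

Section \ref{sec:recap} recalls the definition in \cite[Section 4.2]{r}, which
deforms that of \cite{tt,gtv}. Section \ref{sec:special} reduces the axioms
for structures of the form \eqref{eq:maps}.

\subsection{Recap}\label{sec:recap}

\emph{The free Gerstenhaber algebra.}
Set $V=\ax[2]$. Let $G$ be the free Gerstenhaber algebra without unit on
$V^\ast$, completed by word length; its bracket has degree $-1$. As a
commutative algebra, $G$ is freely generated by the free Lie algebra
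$L=L_1\oplus L_2\oplus\ldots$, where $L_k$ is spanned by nested brackets of
$k$ generators. Write $x=x^av_a$ for the tautological element, with $v_a$ a
basis of $V$ and $x^a$ the dual generators. Let $\ps$ be the algebra of power
series in the $x^a$. A derivation of $G$ always means a derivation of both
products. It is determined by its value on $x$, which is arbitrary.

\begin{remark}[Duals and signs]
As in \cite{r}, the dual $V^\ast$ is a notational device. A derivation stands
for a sequence of elements of
$\mathrm{Gerst}(n)\otimes_{S_n}\Hom(V^{\otimes n},V)$, where $\mathrm{Gerst}$
is the Gerstenhaber operad, and contraction of indices stands for composition
of multilinear maps. We calculate as if all $x^a$ were even, so that
$[x^a,x^b]=[x^b,x^a]$. Each calculation only composes multilinear maps and
permutes their arguments. It therefore holds, with Koszul signs, for our
graded and infinite-dimensional $V$.
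\end{remark}

\emph{The operators $\alpha$ and $\beta$.}
The $\p_\mu$ act on $G$ as derivations, and $\Box$ acts as
$\eta^{\mu\nu}\p_\mu\p_\nu$. Operators that commute with the $\p_\mu$ are
called equivariant. Let $K$ be the derivation that agrees with $\Box$ on
generators. Write $m(a,b)=ab$ and $\ell(a,b)=(-1)^a[a,b]$. An operator $P$ on
$G$ acts on a bilinear map $B$ by
\[
P\cdot B=PB-(-1)^{PB}B(P\otimes1+1\otimes P)
\]
so derivations are the operators with $P\cdot m=P\cdot\ell=0$. The operators
$\alpha$ and $\beta$, of degree $-1$ and $1$, vanish on generators and satisfy
\begin{equation}\label{eq:ab}
\alpha\cdot m=\ell\qquad\alpha\cdot\ell=0\qquad\qquad
\beta\cdot m=0\qquad\beta\cdot\ell=\Box\cdot m
\end{equation}
Both preserve word length. The number of brackets in a word is raised by one
under $\alpha$, and lowered by one under $\beta$. The definition of a
$\bv$-algebra rests on the following facts, verified in Appendix
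\ref{app:ab}. The operators $\alpha$, $\beta$ exist and are equivariant; their
commutators with equivariant derivations are derivations; and
\begin{equation}\label{eq:abfacts}
\alpha^2=\beta^2=0\qquad\qquad[\alpha,\beta]=\Box-K
\end{equation}

\emph{The axioms.}
A $\bv$-algebra structure on $\ax$ is a sum
$\delta=\delta^1+\delta^{-1}+\delta^{-3}+\ldots$ of equivariant derivations of
the indicated degrees with $-K+[\alpha+\beta,\delta]+\delta^2=0$. By
\eqref{eq:abfacts} this says
\begin{equation}\label{eq:axiom}
(\alpha+\beta+\delta)^2=\Box
\end{equation}
The structure maps are the coefficients of $\delta x$. Those in Theorem
\ref{theorem:main} are\footnote{%
Signs and factorials depend on the convention for transposing maps. The sign
in $\delta^{-1}$ makes the lowest axiom read $m^0_1m^1_1+m^1_1m^0_1=\Box$.
Rescaling $x$ by $\lambda$ multiplies all $n$-ary maps by $\lambda^{n-1}$, so
the normalization of the product is immaterial.}
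\begin{equation}\label{eq:dict}
\begin{aligned}
\delta^{-1}x&=-m^1_1(x)+\ldots\\
\delta^1x&=\textstyle\sum_{n\geq1}\frac1{n!}m^0_{1,\ldots,1}(x^{\otimes n})
-\frac12\sum_{n\geq0}\frac1{n!}
m^0_{1,\ldots,1,2}(x^{\otimes n},v_a,v_b)[x^a,x^b]+\ldots
\end{aligned}
\end{equation}
The $\cinf$ part is the component of $\delta^1x$ in $L$.
\step
We will use three properties of $\alpha$. A comma denotes derivatives in the
$x^a$.

\begin{lemma}[Kernel of $\alpha$]\label{lemma:ker}
Suppose $\alpha w=0$.
\begin{itemize}
\item[(a)] If $w\in\ps$, then $w$ is linear.
\item[(b)] If $w=T_{ab}[x^a,x^b]$ with $T_{ab}=T_{ba}\in\ps$, then $T_{ab,c}$
is totally symmetric.
\item[(c)] If $w\in\ps L_2L_2$, then $w=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:ab}, $\alpha$ vanishes on $L$, and on a product of elements of
$L$ it is the signed sum of all ways of bracketing two factors. In (a) we get
$\alpha w=\frac12w_{,ab}[x^a,x^b]$. In (b), the component of $\alpha w$ in
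$\ps L_3$ is $T_{ab,c}[x^c,[x^a,x^b]]$. The only relation between the three
cyclic permutations of $[x^c,[x^a,x^b]]$ is that their sum is zero, so
$T_{ab,c}$ is cyclically symmetric. In (c), the component of $\alpha w$ in
$\ps L_4$ is obtained by applying $L_2L_2\to L_4$, $pp'\mapsto-[p,p']$. This
map is injective: once $L$ is embedded in the tensor algebra, it is the
antisymmetrization $pp'\mapsto p'\otimes p-p\otimes p'$.
\end{proof}

\subsection{A special class}\label{sec:special}

\emph{The ansatz.}
A power series $X(x)$ with values in $V$ defines a derivation $\hat X$ by
$\hat Xx=X(x)$. By the chain rule,
\[
[\hat X,\hat Y]x=-X'(x)Y(x)+(-1)^{XY}Y'(x)X(x)
\]
In particular \eqref{eq:h} gives $\hat h^2=0$ and $[\hat d,\hat h]=-K$.

Suppose $\theta_n$, $n\geq2$, are pointwise graded symmetric maps of degree
$4-2n$ and row degree $0$. Then $\hat\theta$ is an equivariant derivation of
degree $2$. Set
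\begin{equation}\label{eq:ansatz}
\delta=\delta^1+\delta^{-1}\qquad\quad
\delta^{-1}=-\hat h\qquad\quad
\delta^1=\hat d-[\alpha-\hat h,\hat\theta]
\end{equation}
Explicitly, $\delta^1=\hat q+\nu$ where $\nu=-[\alpha,\hat\theta]$ and
\begin{equation}\label{eq:qnu}
q(x)=dx-h\theta(x)+\theta'(x)hx\qquad\qquad
\nu x=-\tfrac12(v_a\circ v_b)[x^a,x^b]
\end{equation}
Let $T$ be the Lie derivative of the product $\circ$ along the vector field
$q$:
\begin{equation}\label{eq:T}
T(x)(u,v)=\theta'''(x)(q(x),u,v)+(q'(x)u)\circ v+u\circ(q'(x)v)-q'(x)(u\circ v)
\end{equation}

\begin{lemma}[Reduced axioms]\label{lemma:reduced}
Suppose that, as power series in a constant $x\in E_0$:
\begin{itemize}
\item[(i)] The product $\circ$ on $\ax$ is associative.
\item[(ii)] The operator $d+[\theta'(x),h]$ is a derivation of $\circ$.
\end{itemize}
Then \eqref{eq:ansatz} is a $\bv$-algebra structure. Moreover, $\circ$ is
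associative and $T=0$ as power series in $x\in\ax$.
\end{lemma}

\begin{proof}
Set $H=\alpha+\delta^{-1}$ and $D=\beta+\delta^1$. By degree,
\eqref{eq:axiom} splits into
\[
H^2=0\qquad\qquad[H,D]=\Box\qquad\qquad D^2=0
\]
The commutators of $\hat d$ and $\hat h$ with $\alpha$ and $\beta$ are
derivations that vanish on generators, so they are zero. This gives $H^2=0$,
hence $[H,[H,\hat\theta]]=0$, hence
$[H,D]=[\alpha,\beta]-[\hat h,\hat d]=\Box$.

It remains to show that the derivation $W=D^2=[\beta,\delta^1]+(\delta^1)^2$
vanishes. Decompose it by the number of brackets in $Wx$:
\[
W=W_0+W_1+W_2\qquad\quad
W_0=\hat q^2+[\beta,\nu]\qquad W_1=[\hat q,\nu]\qquad W_2=\nu^2
\]
We have $[H,W]=[\Box,D]=0$. Since $\hat h$ preserves the number of brackets
and $\alpha$ raises it,
\begin{equation}\label{eq:top}
\text{if $W_{j+1}=0$ then $\alpha(W_jx)=0$}
\end{equation}
where $W_3=0$. We use this for $j=2,1,0$, after extending (i).
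\step
\emph{Associativity for all $x$.}
Since $\theta$ is pointwise, we may work in $E$. For a commutative product,
associativity is the vanishing of $F(u,v)=[u\circ{},\,v\circ{}]\in\End(E)$. The
operator $u\circ{}$ is the directional derivative $\p_u\theta'$, and therefore
\begin{equation}\label{eq:closed}
\p_bF(u,v)+\p_uF(v,b)+\p_vF(b,u)=0
\end{equation}
By (i), $F$ vanishes along $E_0$. Because the row degree is zero, the value of
$F(u,v)$ at $x+b$, with $x\in E_0$ and $b\in E_1$, is then $\p_bF(u,v)$ at
$x$. For the same reason this is zero if $u$ or $v$ is in $E_1$. If
$u,v\in E_0$ it is zero by \eqref{eq:closed}, whose last two terms are
derivatives along $E_0$.
\step
\emph{Proof that $W_2=0$.}
Applying $\nu$ twice gives
\[
W_2x\;\in\;\tfrac12\big((v_a\circ v_b)\circ v_c\big)[[x^a,x^b],x^c]
+\ps L_2L_2\otimes V
\]
The coefficient $(v_a\circ v_b)\circ v_c$ is totally symmetric, so the first
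term vanishes by the Jacobi identity. Now \eqref{eq:top} and Lemma
\ref{lemma:ker}(c) give $W_2=0$.
\step
\emph{Proof that $W_1=0$.}
From \eqref{eq:qnu} and $[q^a,x^b]=q^a_{,c}[x^c,x^b]$ we get
\[
W_1x=-\tfrac12T(x)(v_a,v_b)[x^a,x^b]
\]
Let $T_n(x_1,\ldots,x_{n-2},u,v)$ be the Taylor coefficients of $T(x)(u,v)$.
By \eqref{eq:top} and Lemma \ref{lemma:ker}(b), $T_n$ is graded symmetric in
all $n$ arguments.

If $x\in E_0$ is constant, then so is $\theta(x)$, and $d$ and $h$ annihilate
both. Hence $q(x)=0$ and $q'(x)=d+[\theta'(x),h]$, so $T(x)=0$ by (ii). By
symmetry,
\begin{equation}\label{eq:two}
\text{$T_n$ vanishes whenever at least $n-2$ arguments are constants in $E_0$.}
\end{equation}
Every term of $T_n$ is a composition of maps $\theta_k$ with exactly one $d$
or $h$. So
\[
T_n(x_1,\ldots,x_n)=A(x_1,\ldots,x_n)
+\textstyle\sum_jB_j^\mu(x_1,\ldots,\p_\mu x_j,\ldots,x_n)
\]
with $A$ and $B_j^\mu$ pointwise, of row degree $-1$ and $0$ respectively.
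Take constant arguments, each in one row. Then $T_n=A$. If three or more are in
$E_1$, then $A$ vanishes by its row degree, and otherwise it vanishes by
\eqref{eq:two}. So $A=0$. Next multiply the $j$-th argument by the $\mu$-th
coordinate function of $\R^4$, which makes $T_n$ equal to $B_j^\mu$ of the
constants. If two or more are in $E_1$, then $B_j^\mu$ vanishes by its row
degree, and otherwise it vanishes by \eqref{eq:two}. So $T=0$ and $W_1=0$.
\step
\emph{Proof that $W_0=0$.}
By \eqref{eq:top} and Lemma \ref{lemma:ker}(a), $W_0x$ is linear in $x$. Its
linear part is $\hat d^2x=0$.
\end{proof}

\section{A factorization}\label{sec:fact}

Here we prove Theorem \ref{theorem:conj}. Nothing from Section \ref{sec:def}
is used.
\step
\emph{The Lie algebra.}
Let $t$ be a variable of degree $2$. In $\End(E)[t]$ set
\[
\gamma^\mu=e^\mu+th^\mu\qquad\qquad\gamma_\ast=d_\ast+th_\ast
\]
so that $d+th=\gamma^\mu\p_\mu+\gamma_\ast$. By \eqref{eq:h} we have
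$(d+th)^2=t\Box$. Comparing coefficients of the derivatives,
\begin{equation}\label{eq:clifford}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2t\eta^{\mu\nu}\qquad\qquad
\gamma^\mu\gamma_\ast+\gamma_\ast\gamma^\mu=0
\end{equation}
Define a linear map $\rho:E_0\to\End(E)[t]$ of degree zero by
\[
\rho(1)=1\qquad\quad\rho(e^\mu)=\gamma^\mu\qquad\quad
\rho(e^0e^j+ie^ke^l)=J_j=\gamma^0\gamma^j+i\gamma^k\gamma^l
\]
for cyclic $jkl$. The operator $\rho(u)$ preserves the rows, and at $t=0$ it
is multiplication by $u$. From \eqref{eq:clifford},
\[
[\gamma^\mu\gamma^\nu,\gamma^\sigma]
=2t(\eta^{\nu\sigma}\gamma^\mu-\eta^{\mu\sigma}\gamma^\nu)
\qquad\qquad
[J_j,J_k]=-4itJ_l
\]
Hence $\gx=t^{-1}\rho(E_0)$ is a graded Lie algebra over $\C$, and its graded
commutator with $\gamma_\ast$ is zero.
\step
\emph{The factorization.}
Let $y$ be the generic element of $E_0$ of total degree $2$; its coordinates
are graded commuting variables of degree $2$, $1$, $0$ on $\Lambda^0$,
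$\Lambda^1$, $\Lambda^2_+$. From now on all coefficients are formal power
series in these variables. Set
\[
g=\exp(\rho(y)/t)
\]
Each order in $y$ is a Laurent polynomial in $t$. There is a unique
factorization
\begin{equation}\label{eq:birkhoff}
g_-=g_+g\qquad\qquad
g_+=R+O(t)\qquad\qquad
g_-=1+C/t+O(1/t^2)
\end{equation}
where $g_+$ has only nonnegative powers of $t$, where $g_--1$ has only
negative powers, and where $g_\pm=1$ at $y=0$. Indeed, order $n\geq1$ in $y$
reads
\[
g_-^{(n)}-g_+^{(n)}=\textstyle\sum_{k<n}g_+^{(k)}g^{(n-k)}
\]
and one splits the right hand side into negative and nonnegative powers of
$t$. The factors $g_\pm$ have total degree zero and preserve the rows. So $C$
has degree $2$, and to first order in $y$ it is multiplication by $y$.
\step
\emph{Two identities.}
Let $\p$ be any even derivation of the coefficients. With $Y=\rho(y)/t\in\gx$
we have $(\p g)g^{-1}=\sum_{k\geq0}(\ad Y)^k(\p Y)/(k+1)!$, and conjugation by
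$g$ is $\exp(\ad Y)$. Since $\gx$ is a Lie algebra commuting with
$\gamma_\ast$,
\[
(\p g)g^{-1}=\rho(w)/t\qquad\qquad
g\gamma^\mu g^{-1}=\rho(f^\mu)\qquad\qquad
g\gamma_\ast g^{-1}=\gamma_\ast
\]
for an even $w\in E_0$, which depends on $\p$, and odd $f^\mu\in E_0$. The
matrices $g$, $g_\pm$ are constant on $\R^4$, so \eqref{eq:birkhoff} implies
\begin{align*}
(\p g_-)g_-^{-1}&=(\p g_+)g_+^{-1}+g_+\rho(w)g_+^{-1}/t\\
g_-(d+th)g_-^{-1}&=g_+\big(\rho(f^\mu)\p_\mu+\gamma_\ast\big)g_+^{-1}
\end{align*}
Take the coefficient of $1/t$ in the first equation and of $t^0$ in the
second:
\begin{equation}\label{eq:key}
\p C=R\,w\,R^{-1}\qquad\qquad
d+[C,h]=R\,(f^\mu\p_\mu+d_\ast)\,R^{-1}
\end{equation}
where $w$ and $f^\mu$ act by multiplication.

The element $s=R^{-1}(1)\in E_0$ is even, and it is invertible because $s=1$
at $y=0$. Multiplication by $s$ commutes with $w$, $f^\mu$, $\p_\mu$, and also
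with the derivation $d_\ast$ since $d_\ast s=0$. Hence \eqref{eq:key} remains
true when $R$ is replaced by
\[
\Phi:v\mapsto R(sv)
\]
This operator preserves the rows, fixes $1\in E$, and is the identity at
$y=0$.
\step
\emph{The series $\theta$.}
Apply $C$ to the unit of $E$ to get
\[
x=C(1)=y+O(y^2)\;\in\;E_0
\]
This is an invertible change of variables that respects degrees. Regard
everything as a series in $x$, and let $\p=\p_u$ be the derivative in a
direction $u\in E_0$. Applying $\p_uC=\Phi w\Phi^{-1}$ to $1$ gives
$u=\Phi w$. Therefore
\begin{equation}\label{eq:dC}
(\p_uC)v=\Phi\big((\Phi^{-1}u)(\Phi^{-1}v)\big)
\qquad\text{for $u\in E_0$, $v\in E$}
\end{equation}
This is symmetric when $u,v\in E_0$. By the formal Poincar\'e lemma,
$C|_{E_0}$ is the derivative of the series $\int_0^1C(\tau x)x\,d\tau$, where
$C(x)$ now denotes $C$ as a function of $x$. Define
\begin{equation}\label{eq:formula}
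\theta(x+b)=\int_0^1C(\tau x)\,x\,d\tau+C(x)\,b
\qquad\text{for $x\in E_0$, $b\in E_1$}
\end{equation}
This series starts at order two, and it has degree $4$ when $x+b$ has degree
$2$. So its Taylor coefficients $\theta_n$ have degree $4-2n$. They have row
degree $0$ because $C$ preserves the rows. Extend them pointwise to $\ax$.

At $x\in E_0$ we have $\theta'(x)=C(x)$ on all of $E$, so \eqref{eq:key} gives
\eqref{eq:conj2}. It suffices to check \eqref{eq:conj1} for $u,v\in E$. If one
of them is in $E_0$, it is \eqref{eq:dC}. If both are in $E_1$, both sides are
zero. This proves Theorem \ref{theorem:conj}.\qed

\section{$\bv$-algebra for Yang-Mills}\label{sec:proof}

We prove Theorem \ref{theorem:main}. Take $\theta$ from Theorem
\ref{theorem:conj} and define $\delta$ by \eqref{eq:ansatz}.
\step
\emph{The axioms.}
The product of $\ax$ is associative, and $f^\mu\p_\mu+d_\ast$ is a derivation
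of it. By \eqref{eq:conj1} and \eqref{eq:conj2}, conjugation by $\Phi$ turns
these two facts into (i) and (ii) of Lemma \ref{lemma:reduced}. Hence $\delta$
is a $\bv$-algebra structure.
\step
\emph{The structure maps.}
Comparing \eqref{eq:qnu} with \eqref{eq:dict} gives \eqref{eq:maps}, and shows
that all other structure maps are zero. They are local, since $\theta_n$ is
pointwise and $d$ and $h$ are local. Setting $x=0$ in \eqref{eq:conj1} shows
that $\theta_2$ is the product. The component of $\delta^1x$ in $L$ is
$dx-\frac12(v_av_b)[x^a,x^b]$, so the $\cinf$ part is the dgca $\ax$.
\step
\emph{The identities for $\theta_3$.}
Up to terms of order two in $x$,
\[
q(x)=dx\qquad\quad
q'(x)u=du-h(xu)+h(x)u+h(u)x\qquad\quad
u\circ v=uv+\theta_3(x,u,v)
\]
Substituting into \eqref{eq:T}, the part of $T=0$ that is linear in $x$ is
\eqref{eq:homotopy}. Next write $x\circ(y\circ u)=y\circ(x\circ u)$ for the
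product at the point $v$. The part linear in $v$ is the first identity in
\eqref{eq:four}. Its first two terms are symmetric in $u$ and $v$, hence so
are the last two:
\[
\theta_3(x,yu,v)-\theta_3(y,xu,v)=\theta_3(x,yv,u)-\theta_3(y,xv,u)
\]
Exchanging the names $y$ and $u$ gives the second identity in
\eqref{eq:four}.\qed

\appendix

\section{Addendum to Section \ref{sec:recap}}\label{app:ab}

For completeness we check the facts about $\alpha$ and $\beta$ that make the
definition of a $\bv$-algebra meaningful. They are also in
\cite[Section 4 and Appendix A]{r}.
\step
\emph{Existence.}
Let $\varepsilon$ be an odd parameter of the appropriate degree. Suppose
$(m+\varepsilon m',\ell+\varepsilon\ell')$ is a Gerstenhaber structure on
$G[\varepsilon]$. Since $G$ is free, the identity on generators extends to a
morphism $1+\varepsilon P$ from $G$ to this algebra. Then $P$ vanishes on
generators, $P\cdot m=m'$ and $P\cdot\ell=\ell'$.
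\begin{itemize}
\item For $\alpha$ take $(m+\varepsilon\ell,\ell)$. At order $\varepsilon$,
associativity follows from the Leibniz rule for $\ell$, and the Leibniz rule
from the Jacobi identity for $\ell$.
\item For $\beta$ take $(m,\ell+\varepsilon\ell')$ with
$\ell'(a,b)=(\Box\cdot m)(a,b)=2\p_\mu a\,\p^\mu b$. This is symmetric and a
derivation of $m$ in each argument. At order $\varepsilon$, the Jacobi
identity says that $\ell(\ell'(a,b),c)$ and $\ell'(\ell(a,b),c)$ have the same
cyclic sum. Both sums equal the sum of $2\p_\mu a\,\ell(\p^\mu b,c)$ over all
permutations of $a,b,c$.
\end{itemize}

\emph{Identities.}
The map $B\mapsto P\cdot B$ is an action of the graded Lie algebra of
operators on $G$. By \eqref{eq:ab}, if $\delta$ is an equivariant derivation
then $[\alpha,\delta]$ and $[\beta,\delta]$ annihilate $m$ and $\ell$, so they
are derivations. For $\delta=\p_\mu$ they vanish on generators, so $\alpha$
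and $\beta$ are equivariant. Likewise $\alpha^2$ and $\beta^2$ annihilate $m$,
$\ell$ and the generators, so they are zero. Finally
\[
[\alpha,\beta]\cdot m=\beta\cdot\ell=\Box\cdot m\qquad\qquad
[\alpha,\beta]\cdot\ell=\alpha\cdot(\Box\cdot m)=\Box\cdot\ell
\]
So $\Box-[\alpha,\beta]$ is a derivation. It agrees with $\Box$ on generators,
hence it is $K$.

\end{document}
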